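\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pH}{{}^{+}\!H}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Op}{\Omega_{\mathsf{prop}}}

\newtheorem*{thm:intro}{Theorem \ref{thm:duality}}
\newtheorem*{cor:intro}{Corollary \ref{cor:criterion}}
\newtheorem*{prob*}{Problem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Positive Alexander duality by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55N30, 55U30. Secondary: 58A12, 91A44}

\begin{document}

\begin{abstract}
An evader tries to stay outside the region covered by a team of moving sensors.
Ghrist and Krishnan showed that it can do so exactly when a certain positive cone
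in the cohomology of that region is non-empty. They derived this criterion from a
positive version of Alexander Duality over $\R^q$. This note gives short proofs of
both results in their full generality. On differential forms, Alexander Duality is
the exterior derivative. Two applications of Stokes' theorem turn positivity in
cohomology and positivity in homology into the same condition on the integrals of
that derivative over the coverage gaps. A third application produces the evasion
path. The covered region need not be connected or tame.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the \textit{pursuit-evasion game} studied here, moving sensors cover a closed
set $C_t\subset\R^n$ at time $t$, leaving bounded gaps, and an evader loses upon
touching that set. The sets $C_t$ assemble into a subset $C$ of a space-time $E$.
The evader wins by finding an \textit{evasion path}, a section of $E-C$ over the
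time axis. Sensors often know something of the topology of $C$ without knowing
their own coordinates, and this raises the following question.

\begin{prob*}
Can the cohomology of $C$, together with orientation data, decide whether an
evasion path exists?
\end{prob*}

Ghrist and Krishnan \cite{GK} answered yes, by means of a duality between two
cones. Our purpose is to give a simpler proof of their theorem.

\subsection{Background}
De Silva and Ghrist \cite{dSG} found a homological condition that is necessary for
evasion. Adams and Carlsson \cite{AC} recast it in terms of zigzag persistence.
They also showed that the fiberwise homotopy type of $C$ cannot decide the
question, and gave an exact criterion for planar sensors that measure some rotation
and distance data.

The criterion of \cite{GK} applies in every dimension $n\geqslant2$. The duality
behind it is proved there in three stages. For a fiber that is a manifold $M$, an
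exact sequence and a vanishing theorem identify $H^{n-1}M$ with
$H^{n-1}\partial M$, and the components of $\partial M$ are matched with those of
the complement. A colimit then handles general fibers. Finally, an induction
through a cube of pullback squares handles the parameters. To extract an evasion
path, the gaps are further approximated by cube complexes, and a limit is taken
over the cells of the time axis.

Later, Carlsson and Filippenko \cite{CF} gave a different exact criterion for
smooth, tame coverage regions whose fibers may be disconnected. With Mackey
\cite{CFM}, they studied the space of evasion paths through homotopy limits. These
papers take a route that avoids positive duality, and we know of no proof of that
duality besides the original one.

\subsection{Contributions}
We reprove the following two results, which are Theorem 4.1 and Corollary 4.2 of
\cite{GK}. Here $n$ is the dimension of the fibers of $E$, so that the hypothesis
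$q\leqslant\dim E-2$ of \cite{GK} reads $n\geqslant2$.

\begin{thm:intro}
Let $(E,C)$ be a coverage pair over $\R^q$, with $q\geqslant0$ and $n\geqslant2$.
Alexander Duality restricts to an isomorphism of cones
\[
  \pH^{n-1}C\cong\pH_q(E-C).
\]
\end{thm:intro}

\begin{cor:intro}
Let $(E,C)$ be a coverage pair over $\R$, with $n\geqslant2$. An evasion path
exists if and only if $\pH^{n-1}C\neq\varnothing$.
\end{cor:intro}

The idea is to represent a class on $C$ by a form $\omega$ and to assign to each
gap $V$ in each fiber its \textit{charge} $\int_Vd\omega$. Membership in either
cone means that, in every fiber, the charges are non-negative and not all zero.
Each of these two equivalences comes from one use of Stokes' theorem
[Lemmas \ref{lem:slice}, \ref{lem:gauss}], and together they are the theorem. We
need no vanishing theorem, no matching of boundary components with gaps, no
limiting argument and no diagram chase. For the corollary, the evader simply
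follows the charge [Lemma \ref{lem:sections}], so no cube complexes are needed
either.

The cones are those of \cite{GK}, and so is the plan of comparing them fiber by
fiber. Treating closed forms as cycles goes back to de Rham \cite{dR}, and
identity \eqref{eqn:gauss} is Gauss's law. Following the charge is a continuous
version of finding a path in the support of a network flow \cite{FF}. Gaps are
tracked through time in \cite{AC,CF}, and the device of spreading an instantaneous
move over a short time appears in \cite[Lemma A.1]{GK} and in \cite{CF}.

We use no result of \cite{GK}. Apart from Stokes' theorem, the inputs are the
classical facts (A) and (B) below, neither of which involves positivity.

\subsubsection{Topology}
Fix $q\geqslant0$ and $n\geqslant2$. Let $E=\R^q\times\R^n$, with coordinates
$(t_1,\dots,t_q,x_1,\dots,x_n)$ and oriented in that order. For $t\in\R^q$, we
write $X_t\subset\R^n$ for the fiber of a subset $X\subset E$, and $\eta_t$ for
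the pullback of a form $\eta$ to that fiber. A subset is \textit{proper} if its
projection to $\R^q$ is a proper map. A \textit{section} of $X$ is a continuous
map $\R^q\to\R^n$ whose graph lies in $X$. All coefficients are real.

\subsubsection{Forms}
\label{sec:forms}
Let $U\subset E$ be an open set with proper closure, and let $C=E-U$. Write
$\Op^\bullet U$ for the smooth forms on $U$ with proper support. These are the
same as the forms on $E$ that vanish near $C$. As in \cite{GK}, $H^\bullet C$ is
\v{C}ech cohomology and $H_\bullet U$ is Borel--Moore homology with proper
supports. Both can be computed from any soft resolution of the constant sheaf
\cite[Chapters II and V]{Bredon}, and we use the de Rham resolution.

\smallskip
(A) \textit{Cohomology.} The groups $H^\bullet C$ are the cohomology of
$\Omega^\bullet E/\Op^\bullet U$, the complex of germs of forms along $C$. Thus a
class in $H^{n-1}C$ is represented by an $(n-1)$-form $\omega$ on $E$ that is
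closed near $C$, and restriction of classes is restriction of forms. Since
$H^{n-1}E=H^nE=0$, the connecting map $\omega\mapsto d\omega$ is an isomorphism
\[
  d\colon H^{n-1}C\xrightarrow{\ \cong\ }H^n(\Op^\bullet U).
\]

(B) \textit{Homology.} A $k$-chain on $U$ is a linear functional $z$, not
necessarily continuous, on compactly supported $k$-forms. Its boundary is
$(\partial z)(\psi)=z(d\psi)$. The groups $H_\bullet U$ are the homology of the
chains with proper support. Poincar\'e Duality \cite[\S V.9]{Bredon} is the
isomorphism
\[
  \Delta\colon H^n(\Op^\bullet U)\xrightarrow{\ \cong\ }H_qU,
  \qquad
  (\Delta\eta)(\phi)=\int_U\phi\wedge\eta .
\]

When $q=0$, proper means compact and $H_0U=\R[\pi_0U]$. The coefficient of a
component $V$ in a cycle is the value of that cycle on the indicator function of
$V$. Hence
\begin{equation}
  \label{eqn:charge}
  \Delta\eta=\sum_{V\in\pi_0U}\Big(\int_V\eta\Big)[V]\qquad(q=0).
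\end{equation}
We call $\int_V\eta$ the \textit{charge} of $V$.

\subsubsection{Cones}
A \textit{cone} is a subset of a real vector space, possibly empty, that is stable
under sums and under multiplication by positive scalars. A linear isomorphism that
carries one cone onto another restricts to an \textit{isomorphism of cones}.

\subsection{The Formal Problem}

\begin{defn}
A \textit{coverage pair over $\R^q$} is a pair $(E,C)$, where $C\subset E$ is
closed and $U=E-C$ has proper closure.
\end{defn}

In \cite{GK}, $E$ is a vector bundle over $\R^q$. This is no more general, as every
such bundle is trivial. There $C$ is also required to be connected, which we will
not need. From now on $(E,C)$ is a coverage pair and $U=E-C$.

\section{Homology}
\label{sec:homology}

\subsection{Positive homology definition}
For $q\geqslant1$ and $s\in\R$, regard $U^s=U\cap\{t_1=s\}$ as a space over
$\R^{q-1}$. The \textit{slice map}
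\[
  \sigma_s\colon H_qU\to H_{q-1}U^s
\]
is restriction to $U\cap\{t_1<s\}$ followed by the connecting homomorphism. On
chains, one cuts a cycle off at $t_1=s$ and takes the boundary. Precisely, let $z$
be a cycle, and let $z'$ be a properly supported chain that equals $z$ where
$t_1<s$ and vanishes where $t_1>s$. If $\partial z'$ is the pushforward of a cycle
$y$ on $U^s$, then $\sigma_s[z]=[y]$.

\begin{defn}
The cone $\pH_qU\subset H_qU$ of \textit{positive} classes is defined recursively.
A class in $H_0U=\R[\pi_0U]$ is positive if its coefficients are non-negative and
not all zero. For $q\geqslant1$, a class is positive if its image under every
$\sigma_s$ is positive.
\end{defn}

These are Definitions 2.2 and 2.4 of \cite{GK}, written out on elements; see also
Example 2.3 there.

\subsection{Positive homology and charges}

\begin{lem}
\label{lem:slice}
Let $\eta\in\Op^nU$ be closed. Then $\Delta\eta\in\pH_qU$ if and only if
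$\Delta(\eta_t)\in\pH_0U_t$ for all $t\in\R^q$.
\end{lem}

\begin{proof}
There is nothing to prove if $q=0$. Otherwise, cut $\Delta\eta$ off at $t_1=s$ by
setting $z'(\phi)=\int_{U\cap\{t_1<s\}}\phi\wedge\eta$. Since $d\eta=0$, Stokes'
theorem gives
\[
  (\partial z')(\psi)=\int_{U\cap\{t_1<s\}}d(\psi\wedge\eta)
  =\int_{U^s}\psi\wedge\eta .
\]
No sign appears, because the outward normal is the first coordinate direction.
Thus $\sigma_s\Delta\eta=\Delta(\eta|_{U^s})$. Slicing $q$ times, at
$t_1,\dots,t_q$ in turn, therefore takes $\Delta\eta$ to $\Delta(\eta_t)$.
\end{proof}

\subsection{Detecting sections}
The next lemma is needed only for the evasion criterion.

\begin{lem}
\label{lem:sections}
If $q=1$ and $\pH_1U\neq\varnothing$, then $U$ has a section.
\end{lem}

\begin{proof}
By (B), write a positive class as $\Delta\eta$, and let $K$ be the support of
$\eta$. Call a component of $U_s$ \textit{charged} if $\eta_s$ has non-zero
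integral over it. We claim that each time $t$ lies in an open interval $I$ for
which there is a non-empty finite set $F\subset\R^n$ such that
\begin{equation}
  \label{eqn:local}
  \text{for all $s\in I$: $F\subset U_s$, and a component of $U_s$ is charged
  iff it meets $F$.}
\end{equation}

The compact set $K_t$ meets only finitely many components $V_i$ of $U_t$. Choose
connected open sets $O_i\supset K_t\cap V_i$ with compact closure in $V_i$. Since
$K$ is proper and $U$ is open, $K_s\subset\bigcup_iO_i\subset U_s$ for all $s$ in
an open interval $I$ around $t$. The $O_i$ are disjoint, so $\eta$ has compact
support in $[s,s']\times O_i$ whenever $[s,s']\subset I$. By Stokes' theorem,
\[
  a_i=\int_{O_i}\eta_s
\]
is independent of $s\in I$. Taking $s=t$ shows that the $a_i$ are non-negative and
not all zero [Lemma \ref{lem:slice}]. The charge of a component $V$ of $U_s$ is
$\sum_{O_i\subset V}a_i$. So \eqref{eqn:local} holds if $F$ consists of one point
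from each $O_i$ with $a_i>0$.

By compactness of the intervals $[m,m+1]$, there are increasing times
$(s_j)_{j\in\Z}$, unbounded in both directions, such that each $[s_j,s_{j+1}]$
lies in one of the intervals $I$. Let $F_j$ be the corresponding finite set. By
\eqref{eqn:local}, $F_{j-1}$ and $F_j$ meet the same components of $U_{s_j}$.
Starting from any $y_0\in F_0$ and working in both directions, we can thus choose
$y_j\in F_j$ and paths $p_j$ in $U_{s_j}$ from $y_{j-1}$ to $y_j$. The image of
$p_j$ is compact, so for some $0<\epsilon_j<s_{j+1}-s_j$ it lies in $U_s$ for all
$s\in[s_j,s_j+\epsilon_j]$. The evader runs along $p_j$ during that interval and
then waits at $y_j$ until time $s_{j+1}$.
\end{proof}

\section{Cohomology}
\label{sec:cohomology}

Suppose first that $q=0$, so that $U\subset\R^n$ is bounded. Call a closed
neighborhood $M$ of $C$ \textit{admissible} if it is a connected $n$-manifold with
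compact boundary. Its \textit{holes} form a compact set
$D=\R^n-\operatorname{int}M\subset U$, and we orient $\partial M$ as the boundary
of $D$. We take $M$ to be smooth; the end of this section shows that topological
manifolds give the same cone.

\begin{defn}
\label{defn:cohomology}
\textit{Positive} cohomology classes are defined in three steps.
\begin{enumerate}
  \item A class $\beta\in H^{n-1}M$ is positive if its \textit{fluxes}
  $\int_S\beta$ through the components $S$ of $\partial M$ are non-negative and
  not all zero.
  \item For $q=0$, a class in $H^{n-1}C$ is positive if it is the restriction of a
  positive class on some admissible $M$.
  \item For general $q$, a class in $H^{n-1}C$ is positive if its restriction to
  every fiber $C_t$ is positive.
\end{enumerate}
We write $\pH^{n-1}C$ for the set of positive classes.
\end{defn}

These are Definitions 3.2--3.4 of \cite{GK}, again written out on elements. Step
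(2) is phrased there as a colimit over the admissible $M$, regarded as a subset of
$H^{n-1}C$. That subset is the cone generated by the classes in (2), and
Lemma \ref{lem:gauss} shows that these classes already form a cone.

\begin{eg}
\label{eg:point}
Let $q=0$. For $y\in\R^n$, let $\theta_y$ be the solid angle form on $\R^n-\{y\}$.
It is closed, and has integral $1$ over spheres that enclose $y$ and $0$ over
spheres that do not. Take distinct points $y_1,\dots,y_k\in U$ and numbers
$a_1,\dots,a_k>0$, with $k\geqslant1$. Remove from $\R^n$ small open balls about
the $y_i$, with disjoint closures in $U$. What remains is connected, since
$n\geqslant2$, and so is admissible. The form $\sum_ia_i\theta_{y_i}$ has flux
$a_i$ through the $i$th sphere. It therefore restricts to a positive class on $C$.
\end{eg}

\begin{lem}
\label{lem:gauss}
Let $q=0$, and let $\omega$ represent $\alpha\in H^{n-1}C$. Then $\alpha$ is
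positive if and only if $\Delta d\omega\in\pH_0U$.
\end{lem}

\begin{proof}
By (A), (B) and \eqref{eqn:charge}, the charges $\int_Vd\omega$ depend only on
$\alpha$, and they determine $\alpha$.

Suppose $\alpha$ is the restriction of a class $\beta$ on an admissible $M$. We may
take $\omega$ to represent $\beta$, so that $d\omega$ is supported in $D$. For each
component $V$ of $U$, the set $D\cap V$ is a union of components of $D$, and
Stokes' theorem gives
\begin{equation}
  \label{eqn:gauss}
  \int_Vd\omega=\int_{D\cap V}d\omega=\sum_{S\subset V}\int_S\beta .
\end{equation}
Each component $S$ of $\partial M$ lies in exactly one $V$. So if $\beta$ is
positive, then so is $\Delta d\omega$.

Conversely, suppose $\Delta d\omega=\sum_{i=1}^ka_i[V_i]$, with $k\geqslant1$,
distinct $V_i$ and $a_i>0$. Pick $y_i\in V_i$. By \eqref{eqn:gauss}, the positive
class $\sum_ia_i\theta_{y_i}$ of Example \ref{eg:point} has the same charges as
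$\alpha$. Hence it equals $\alpha$.
\end{proof}

The lemma persists if $M$ may be a topological manifold. In that case, orient each
$S$ opposite to its orientation as a boundary of $M$, and read $\int_S\beta$ as
evaluation on its fundamental class. Enclose $D\cap V$ in the interior of a smooth
compact domain $D'\subset V$. The charge of $V$ is $\int_{\partial D'}\omega$, and
the compact manifold $M\cap D'$ is a homology in $M$ between $\partial D'$ and
$\sum_{S\subset V}S$. So the two ends of \eqref{eqn:gauss} are still equal.

\section{Alexander Duality}
\label{sec:duality}

As in \cite{GK}, \textit{Alexander Duality} is the connecting isomorphism (A)
followed by Poincar\'e Duality (B):
\[
  \AD\colon H^{n-1}C\xrightarrow{\ \cong\ }H_qU,
  \qquad
  \AD[\omega]=\Delta d\omega .
\]

\begin{thm}
\label{thm:duality}
Let $(E,C)$ be a coverage pair over $\R^q$, with $q\geqslant0$ and $n\geqslant2$.
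Alexander Duality restricts to an isomorphism of cones
\[
  \pH^{n-1}C\cong\pH_q(E-C).
\]
\end{thm}

\begin{proof}
Let $\omega$ represent $\alpha\in H^{n-1}C$. Then $\omega_t$ represents
$\alpha|_{C_t}$, and $d(\omega_t)=(d\omega)_t$. Hence
\begin{align*}
  \alpha\in\pH^{n-1}C
  &\iff\alpha|_{C_t}\in\pH^{n-1}C_t\ \text{ for all }t
  &&\text{Definition \ref{defn:cohomology}}\\
  &\iff\Delta\big((d\omega)_t\big)\in\pH_0U_t\ \text{ for all }t
  &&\text{Lemma \ref{lem:gauss}}\\
  &\iff\AD\,\alpha\in\pH_qU
  &&\text{Lemma \ref{lem:slice}.}
\end{align*}
The linear isomorphism $\AD$ thus carries one cone onto the other.
\end{proof}

\begin{cor}
\label{cor:criterion}
Let $(E,C)$ be a coverage pair over $\R$, with $n\geqslant2$. An evasion path
exists if and only if $\pH^{n-1}C\neq\varnothing$.
\end{cor}

\begin{proof}
If $\pH^{n-1}C\neq\varnothing$, then $U$ has a section
[Theorem \ref{thm:duality}, Lemma \ref{lem:sections}]. Conversely, given a section
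$\gamma$, pull the class of $\theta_0$ back along the continuous map
\[
  C\to\R^n-\{0\},\qquad(t,x)\mapsto x-\gamma(t).
\]
The result restricts on each $C_t$ to the class of $\theta_{\gamma(t)}$, which is
positive [Example \ref{eg:point}].
\end{proof}

\section{Planar examples}
\label{sec:examples}

Let $n=2$. In both examples $U=\{|f|<1\}$ for a polynomial map
$f\colon E\to\R^2$, and $\alpha\in H^1C$ is the class of $f^*\theta_0$. By
\eqref{eqn:gauss}, the charge of a gap at time $t$ is the sum of the local degrees
of the zeros of $f(t,\cdot)$ in that gap.

\begin{eg}
Take $q=1$ and $f(t,x)=(x_1^3-3x_1-t,\,x_2)$, so that $U$ is a tube that doubles
back in time. The map $(x_1,f)$ identifies $C$ with the product of a line and the
exterior of a disc, so $\alpha$ spans $H^1C$. At $t=0$ the zeros have
$x_1=-\sqrt3,0,\sqrt3$, and the covered lines $x_1=\pm1$ separate them. Their gaps
carry charges $1,-1,1$. No multiple of $\alpha$ is positive, and so there is no
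evasion path.
\end{eg}

\begin{eg}
\label{eg:root}
Take $q=2$, identify both factors of $E$ with $\mathbb{C}$, and let
$f(t,x)=x^2-t$. Every fiber contains a zero and all local degrees are positive, so
$\alpha$ is positive. A section $\gamma$ would satisfy $|\gamma(t)^2-t|<1$. The
loop $\gamma^2$ on the circle $|t|=2$ would then wind once about the origin, which
is impossible for a square.
\end{eg}

\section{Concluding remarks}
\label{sec:conc}

\begin{enumerate}
\item
The duality holds for every $q$, and a section always yields a positive class by
the proof of Corollary \ref{cor:criterion}. Example \ref{eg:root} shows that the
converse fails for $q=2$.

\item
Dropping connectedness does not conflict with the negative results of \cite{AC}.
The cone $\pH^{n-1}C$ depends on oriented neighborhoods of the fibers, and not
only on the fiberwise homotopy type of $C$.

\item
We have neither used nor reproved the assertion that the positive cones form a
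sheaf over $\R$ \cite[Lemma 2.7, Corollary 5.2]{GK}. As stated, it needs a further
hypothesis. In $\R^3$, take an open ball $B$ and an open solid torus $T$ with
disjoint closures, and let $U=(\R\times B)\cup((0,1)\times T)$. Let $\zeta$ be a
compactly supported closed $2$-form on $T$ that is Poincar\'e dual to the core
circle. Let $r(t)$ be a smooth function equal to $0$ for $t\leqslant1/3$ and to
$1$ for $t\geqslant2/3$. The form $\eta=dr\wedge\zeta$ vanishes on every fiber. Up
to sign, $\Delta\eta$ is the class of the core, which is non-zero because proper
subsets of $(0,1)\times T$ are compact. But $\eta$ has the properly supported
primitives $r\zeta$ over $(-\infty,1)$ and $(r-1)\zeta$ over $(0,\infty)$. Adding
$\Delta\eta$ to a positive class therefore gives a different positive class with
the same restrictions to these two intervals. The duality and the evasion
criterion are unaffected.
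\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AC}
H.~Adams and G.~Carlsson,
\textit{Evasion paths in mobile sensor networks},
Int. J. Robotics Research 34 (2015), 90--104.

\bibitem{Bredon}
G.~E. Bredon,
\textit{Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{CF}
G.~Carlsson and B.~Filippenko,
\textit{The space of sections of a smooth function},
arXiv:2006.12023.

\bibitem{CFM}
G.~Carlsson, B.~Filippenko and W.~Mackey,
\textit{Evasion paths by homotopy limits},
arXiv:2211.05856.

\bibitem{dR}
G.~de Rham,
\textit{Differentiable Manifolds: Forms, Currents, Harmonic Forms},
Springer, 1984.

\bibitem{dSG}
V.~de Silva and R.~Ghrist,
\textit{Coordinate-free coverage in sensor networks with controlled boundaries via
homology},
Int. J. Robotics Research 25 (2006), 1205--1222.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson,
\textit{Flows in Networks}, Princeton University Press, 1962.

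\bibitem{GK}
R.~Ghrist and S.~Krishnan,
\textit{Positive Alexander duality for pursuit and evasion},
SIAM J. Appl. Algebra Geom. 1 (2017), 308--327.
Statements and numbering refer to arXiv:1507.04741.

\end{thebibliography}

\end{document}
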